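\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\tchi}{\widetilde\chi}
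\newcommand{\teta}{\widetilde\eta}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\ff}{\mathfrak{f}}

\title[Principal-series blocks that require a two-cocycle]{Principal-series blocks whose Hecke algebras require a two-cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler, Fintzen, and Ohara found a depth-zero principal-series block of a quasi-split $p$-adic group whose Hecke algebra involves a $2$-cocycle of order two. We study this cocycle for all principal-series blocks of quasi-split groups, with no restriction on the depth or on $p$. We prove that it is an invariant of the block as a category, so that no other choice of Hecke algebra removes it. We also give a sharp bound for its order, show that the orders occurring at depth zero are exactly the integers prime to $p$, and classify the absolutely simple groups for which it can be non-trivial.
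\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $G$ be a quasi-split connected reductive $F$-group. Let $T$ be a minimal Levi subgroup of $G$, let $W$ be the relative Weyl group, and let $T_c$ be the maximal compact subgroup of $T(F)$. A smooth character $\chi$ of $T_c$ determines a Bernstein block $\Rep^\chi(G(F))$. Its irreducible objects are the irreducible subquotients of the representations parabolically induced from extensions of $\chi$ to $T(F)$. The blocks obtained in this way are the \emph{principal-series blocks}.

If $\chi$ has depth zero, then by work of Morris \cite{Morris} and of Adler, Fintzen, Mishra, and Ohara \cite[\S5]{AFMO}, the block has a type whose Hecke algebra has the form
\begin{equation}
\label{eq:AFMO}
\bC[\Omega,\mu]\ltimes\cH(\Waff,q).
\end{equation}
Here $\Waff$ is an affine Weyl group, and $\Omega\ltimes\Waff$ is the group $\tW_\chi=N(\chi)/T_c$, where $N(\chi)$ is the stabilizer of $\chi$ in $N_G(T)(F)$. The $2$-cocycle $\mu$ is defined on all of $\tW_\chi$. Up to inversion, its class is the obstruction
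\[
\mu_\chi\in H^2(\tW_\chi,\bC^\times)
\]
to extending $\chi$ to a character of $N(\chi)$. This obstruction makes sense at every depth.

The class $\mu_\chi$ is trivial for split groups (compare \cite{Roche98}). Starting from an example of Kutzko \cite[\S4]{Roche02}, \cite[\S11.8]{GR}, Adler, Fintzen, and Ohara \cite{AFO} showed that it is not trivial in general. Their group is a non-semisimple twisted Levi subgroup of $\SL_8$, over a field whose residue field has order $1$ modulo $4$, and their class has order two. Aubert and Plymen \cite{AP} have since described this block in detail.

The example raises three questions. Could a different Hecke algebra for the same block avoid the cocycle? How large can the order of the cocycle be? Can it be non-trivial for a simple group? We answer all three, for every $F$ and at every depth.
\begin{enumerate}[(a)]
\item
The category $\Rep^\chi(G(F))$ determines the pair $(\tW_\chi,\mu_\chi)$ up to isomorphism. It is equivalent to the module category of \emph{some} untwisted algebra $\bC[\Omega']\ltimes\cH(\Waff',q')$ with positive parameters if and only if $\mu_\chi$ is trivial (Theorem~\ref{thm:morita}).
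\item
The order of $\mu_\chi$ divides both the ramification index $e(G)$ of the splitting field of $G$ and the exponent $z(G)$ of the center of the derived group of $G$. At depth zero it is prime to $p$ (Theorem~\ref{thm:bound}).
\item
These restrictions are sharp. For every $F$ and $n$, the order $n$ occurs for a semisimple group with $e(G)=z(G)=n$, and it does so at depth zero if $p\nmid n$ (Theorem~\ref{thm:examples}). If $p\nmid n$, it also occurs at depth zero for an almost $F$-simple group (Proposition~\ref{prop:Fsimple}).
\item
Let $G$ be absolutely almost simple, with splitting field $E$. Some $\mu_\chi$ is non-trivial if and only if $E/F$ is a ramified quadratic extension with no uniformizer of trace zero and the center of $G$ has order divisible by $4$ (Theorem~\ref{thm:simple}). This forces $p=2$. An example is the group $\SU_4$ attached to $\bQ_2(\sqrt{-1})/\bQ_2$.
\end{enumerate}
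In \S\ref{sec:comparison} we relate these results and their proofs to the literature.

\subsection*{Notation}

For a finite extension $E/F$, we write $U_E$ for the unit group of the ring of integers of $E$. We let $\ord$ denote the valuation on $F$ with value group $\bZ$, as well as its extensions. Splitting fields are always minimal. The order and the exponent of a finite group scheme of multiplicative type are those of its character group.

Characters of locally profinite groups are smooth, and equivalences of categories are $\bC$-linear. For a complex affine variety $X$, we write $\cO(X)$ and $\bC(X)$ for its regular and rational functions.

We put $\Lambda=T(F)/T_c$. We write $W_\chi$ for the stabilizer of $\chi$ in $W$, and $X_\chi$ for the variety of extensions of $\chi$ to $T(F)$. Thus $X_\chi$ is a torsor under $\Hom(\Lambda,\bC^\times)$ with an action of $W_\chi$. We let $[W_\chi,T(F)]$ denote the group generated by the elements $w(t)t^{-1}$ with $w\in W_\chi$ and $t\in T(F)$.

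We write $o(\chi)$ for the order of $\mu_\chi$, and say that $G$ \emph{has trivial cocycles} if $o(\chi)=1$ for every $\chi$.

\section{The cocycle}

By definition, $\mu_\chi$ is the class of the central extension
\[
\cE_\chi=\bigl(N(\chi)\times\bC^\times\bigr)\big/\bigl\{(t,\chi(t)^{-1})\mid t\in T_c\bigr\}
\]
of $\tW_\chi$ by $\bC^\times$. We identify the preimage of $\Lambda$ in $\cE_\chi$ with $\cO(X_\chi)^\times$ by sending $(t,a)$ to the function $\tchi\mapsto a\tchi(t)$.

\begin{lemma}
\label{lem:split}
We have $\cE_\chi\simeq\cO(X_\chi)^\times\rtimes W_\chi$.
\end{lemma}

\begin{proof}
Fix a Galois-stable pinning of $(G,T)$. The Tits lift $n_w$ of $w\in W$ is then $F$-rational. Let $I(w)$ be the set of absolute roots $\alpha>0$ with $w^{-1}\alpha<0$. By \cite[Lemma~2.1.A]{LS},
\[
n_un_v=\Bigl(\prod_{\alpha\in I}\alpha^\vee(-1)\Bigr)n_{uv},
\qquad\text{where } I=I(u)\smallsetminus I(uv).
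\]
For a Galois orbit $O$ of roots, let $\epsilon_O$ be $1$ or $\sqrt{-1}$ according as $\chi\bigl(\prod_{\alpha\in O}\alpha^\vee(-1)\bigr)$ is $1$ or $-1$. Then $\epsilon_{-O}=\epsilon_O=\epsilon_{wO}$ for $w\in W_\chi$. Put $\epsilon(w)=\prod_{O\subset I(w)}\epsilon_O$. We have
\[
I(u)=\bigl(I(u)\cap I(uv)\bigr)\sqcup I,
\qquad
uI(v)=\bigl(I(uv)\smallsetminus I(u)\bigr)\sqcup(-I).
\]
So $\epsilon(u)\epsilon(v)=\epsilon(uv)\prod_{O\subset I}\epsilon_O^2$ for $u,v\in W_\chi$. Hence $w\mapsto(n_w,\epsilon(w)^{-1})$ is a homomorphism $W_\chi\to\cE_\chi$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
For $k\in\bZ$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mu_\chi^k$ is trivial.
\item $\chi^k$ extends to a $W_\chi$-invariant character of $T(F)$.
\item $\chi^k$ is trivial on $T_c\cap[W_\chi,T(F)]$.
\end{enumerate}
In particular, $\mu_\chi$ is trivial if and only if $W_\chi$ fixes a point of $X_\chi$.
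\end{proposition}

\begin{proof}
Condition (i) says that the character $a\mapsto a^k$ of $\bC^\times$ extends to $\cE_\chi$. By Lemma~\ref{lem:split}, this holds if and only if it extends to a $W_\chi$-invariant character of $\cO(X_\chi)^\times$, which is (ii). Conditions (ii) and (iii) are equivalent because $\bC^\times$ is divisible.
\end{proof}

Let $A_T$ be the maximal split subtorus of $T$. Define $\val\colon T(F)\to X_*(A_T)\otimes\bQ$ by $\langle x,\val(t)\rangle=\ord x(t)$ for all absolute characters $x$ of $T$. This map identifies $\Lambda$ with a lattice between $X_*(A_T)$ and $e(G)^{-1}X_*(A_T)$.

\begin{corollary}
\label{cor:basic}
\leavevmode
\begin{enumerate}[(a)]
\item $o(\chi)$ divides the exponent of $\Lambda/X_*(A_T)$, and hence divides $e(G)$.
\item If a subgroup $P\subset W_\chi$ fixes a point of $X_\chi$, then $o(\chi)$ divides $[W_\chi:P]$.
\item If $\chi$ has depth zero, then $o(\chi)$ is prime to $p$.
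\item Let $G'$ have the same adjoint group as $G$, and let $T'$ be its corresponding torus. Suppose that $G'$ has trivial cocycles, and that the $k$-th power map of $T$ is a composite $T\xrightarrow{f}T'\xrightarrow{g}T$ of $W$-equivariant $F$-homomorphisms. Then $o(\chi)$ divides $k$.
\item Suppose that $G=\tG/Z$ for a central induced torus $Z$. Let $\tT$ be the preimage of $T$, and $\chi'$ the pullback of $\chi$ to $\tT_c$. Then $o(\chi)$ divides $o(\chi')$. If $\tT_c\to T_c$ is onto, then $W_\chi=W_{\chi'}$ and $o(\chi)=o(\chi')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $k$ be this exponent and $\varpi$ a uniformizer of $F$. The map $t\mapsto t^k\cdot(k\val(t))(\varpi)^{-1}$ is a $W$-equivariant homomorphism $T(F)\to T_c$. Its composite with $\chi$ is an invariant extension of $\chi^k$.

(b) Multiply the translates of the fixed character by representatives of $W_\chi/P$.

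(c) Let $T_{\mathrm{sc}}$ be the preimage of $T$ in the simply connected cover of the derived group. Each $w-1$ maps $X_*(T)$ into the coroot lattice. So $T_c\cap[W_\chi,T(F)]$ lies in the image of $(T_{\mathrm{sc}})_c$. Since $T_{\mathrm{sc}}$ is induced, this image lies in the Iwahori subgroup $T(F)_0$. The group $T(F)_0/T(F)_{0+}$ has order prime to $p$.

(d) The character $\chi\circ g$ has a $W_\chi$-invariant extension. Pull it back along $f$.

(e) The map $\tT(F)\to T(F)$ is onto, and it has finite kernel on the derived group. Thus $T_c\cap[W_\chi,T(F)]$ is the image of $\tT_c\cap[W_\chi,\tT(F)]$. Also $W_\chi\subset W_{\chi'}$, with equality if $\tT_c\to T_c$ is onto. Now apply Proposition~\ref{prop:criterion}(iii).
\end{proof}

\section{Structure of the Hecke algebra}
\label{sec:morita}

In this section we recover $X_\chi$, together with the action of $W_\chi$, from the category $\Rep^\chi(G(F))$. We work with a class of algebras that contains both the Hecke algebras of principal-series blocks and the untwisted algebras with which we want to compare them.

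Let $X$ be a variety isomorphic to $(\bC^\times)^d$, with no preferred base point. We call the elements of $M=\cO(X)^\times$ \emph{monomials}. The \emph{weight} of a monomial is its image in the lattice $\Lambda=M/\bC^\times$. Let $\cW$ be a finite group of automorphisms of $X$ that acts faithfully on $\Lambda$. We say that an algebra $\cH$ is \emph{modeled on} $(X,\cW)$ if there are a normal subgroup $\cW^\circ\subset\cW$ and a grading
\[
\cH=\bigoplus_{\gamma\in\cW/\cW^\circ}\cH^\circ J_\gamma,
\qquad J_\gamma\in\cH^\times,\quad J_1=1,
\]
with the following properties.
\begin{enumerate}[(M1)]
\item For some base point of $X$ fixed by $\cW^\circ$, the algebra $\cH^\circ\supset\cO(X)$ is the affine Hecke algebra of a reduced root datum $(\Lambda,R,\Lambda^\vee,R^\vee)$ with Weyl group $\cW^\circ$. Its parameters $q_\alpha,q_\alpha^*$ are positive real numbers. (As usual, $q_\alpha=q_\alpha^*$ unless $\alpha^\vee\in2\Lambda^\vee$.)
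\item Conjugation by $J_\gamma$ acts as $\gamma$ on the center $\cO(X)^{\cW^\circ}$ of $\cH^\circ$.
\end{enumerate}
We write $\theta_\lambda$ for the monomial of weight $\lambda$ with value $1$ at the base point. Recall from \cite[\S5]{Lusztig} that inverting the non-zero central elements of $\cH^\circ$ gives the central simple algebra $\bC(X)\rtimes\cW^\circ$.

Solleveld \cite[\S1 and Theorem~2.7]{Solleveld} has shown that $\Rep^\chi(G(F))$ is equivalent to the category of right modules over an algebra
\begin{equation}
\label{eq:Solleveld}
\cH_\chi=\cH^\circ\rtimes\Gamma_\chi .
\end{equation}
Here $\cH^\circ$ is as in (M1) for $X=X_\chi$, and $W_\chi=\cW^\circ\rtimes\Gamma_\chi$, where $\Gamma_\chi$ preserves a base of $R$. The action of $\Gamma_\chi$ is given by $\gamma(fT_w)=\gamma(f)T_{\gamma w\gamma^{-1}}$ for $f\in\cO(X_\chi)$ and $w\in\cW^\circ$. In particular, $\cH_\chi$ is modeled on $(X_\chi,W_\chi)$.

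By an \emph{untwisted algebra} we mean an algebra $\bC[\Omega]\ltimes\cH(\Waff,q)$, where $(\Waff,S)$ is a possibly trivial affine Weyl group, $q\colon S\to\bR_{>0}$ is a parameter function, and $\Omega$ is a finitely generated, virtually abelian group acting on $(\Waff,S,q)$.

\begin{lemma}
\label{lem:untwisted}
An untwisted algebra whose center is a domain is modeled on a pair $(X,\cW)$ such that $\cW$ fixes a point of $X$.
\end{lemma}

\begin{proof}
The group $\tW=\Omega\ltimes\Waff$ acts on the affine space of $\Waff$. A finite normal subgroup of $\tW$ meets $\Waff$ trivially, so it centralizes $\Waff$. It therefore acts trivially on the affine space and lies in $\Omega$. The average of its elements is then a central idempotent, so the subgroup is trivial. Consequently, the elements of $\tW$ with finite conjugacy class form a lattice $\Lambda$ on which the finite group $\cW=\tW/\Lambda$ acts faithfully. Let $X=\Hom(\Lambda,\bC^\times)$. The group $\cW$ fixes the trivial character.

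The group $\Lambda$ acts on the affine space by translations that permute the walls. Choosing a special vertex of the fundamental alcove, we see that $\Lambda\Waff=\Lambda\rtimes\cW^\circ$ is the extended affine Weyl group of a reduced root datum with lattice $\Lambda$. The $T_w$ with $w\in\Lambda\Waff$ span its affine Hecke algebra $\cH^\circ$ \cite[\S3]{Lusztig}. Taking the $J_\gamma$ in $\Omega$, we obtain the grading and (M1).

For $\lambda\in\Lambda$, put $N_\lambda=q(\lambda)^{-1/2}T_\lambda$. Let $s\in S\cap\cW^\circ$, so that $\ell(s\lambda s)=\ell(\lambda)$. If $\ell(\lambda s)>\ell(\lambda)$, then $T_\lambda T_s=T_sT_{s\lambda s}$. Otherwise $T_\lambda=T_{\lambda s}T_s$ and $T_{s\lambda s}=T_sT_{\lambda s}$. In both cases $N_\lambda$ is conjugate to $N_{s\lambda s}$. Since $N_\lambda=\theta_\lambda$ for dominant $\lambda$, the reduced trace of $N_\lambda$ is $\sum_{w\in\cW^\circ}\theta_{w\lambda}$ for every $\lambda$. These sums span the center of $\cH^\circ$. Conjugation by $\gamma\in\Omega$ sends $N_\lambda$ to $N_{\gamma\lambda\gamma^{-1}}$ and commutes with the reduced trace. This proves (M2).
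\end{proof}

Let $\cH$ be modeled on $(X,\cW)$, and put $\cK=\bC(X)^{\cW}$. By (M2), the center of $\cH$ is $\cO(X/\cW)$, and $\cH$ is an order in a central simple $\cK$-algebra of degree $|\cW|$. Let $D$ be the sum of the prime divisors of $X/\cW$ along which $\cH$ is not Azumaya. The pair $(X/\cW,D)$ depends only on the Morita equivalence class of $\cH$.

For $\alpha\in R$, put $a_\alpha=(q_\alpha q_\alpha^*)^{-1/2}$ and $b_\alpha=(q_\alpha/q_\alpha^*)^{-1/2}$, and define the rational functions
\[
c_\alpha=\frac{(1-a_\alpha\theta_{-\alpha})(1+b_\alpha\theta_{-\alpha})}{(1-\theta_{-\alpha})(1+\theta_{-\alpha})},
\qquad
m=\prod_{\alpha\in R}c_\alpha^{-1}.
\]
Note that
\begin{equation}
\label{eq:limit}
c_\alpha c_{-\alpha}\longrightarrow a_\alpha b_\alpha
\quad\text{as $\theta_\alpha\to0$ and as $\theta_\alpha\to\infty$.}
\end{equation}
Let $\omega=d\log\theta_1\wedge\dots\wedge d\log\theta_d$, where the $\theta_i$ are monomials whose weights form a basis of $\Lambda$. This form is well defined up to sign. Put $\Theta=m\,\omega^{\otimes2}$.

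\begin{lemma}
\label{lem:divisor}
The form $\Theta$ descends to a rational $2$-canonical form on $X/\cW$ whose divisor is $-D$.
\end{lemma}

\begin{proof}
For $x\in X$, the module $I(x)=\cH\otimes_{\cO(X)}\bC_x$ has dimension $|\cW|$, and every simple left module is a quotient of some $I(x)$. By \cite[Theorem~III.1.6]{BG}, $\cH$ is Azumaya at a point if and only if that point is the central character of a simple module of dimension $|\cW|$. Hence $\cH$ is Azumaya at the image of $x$ if and only if $I(x)$ is simple.

Kato's criterion \cite[Theorem~2.2]{Kato} says that $I^\circ(x)=\cH^\circ\otimes_{\cO(X)}\bC_x$ is simple if and only if no $c_\alpha$ vanishes at $x$, and the stabilizer $\cW^\circ_x$ is generated by the $s_\alpha$ for which $c_\alpha$ has a pole at $x$. In that case $I^\circ(x)$ is the only simple $\cH^\circ$-module with central character $\cW^\circ x$. By (M2) and Clifford theory, it then induces to a simple module if and only if $\cW_x\subset\cW^\circ$. So Kato's criterion holds for $I(x)$, with $\cW_x$ in place of $\cW^\circ_x$.

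Let $P$ be a prime divisor of $X$, and let $\cW_P$ be its pointwise stabilizer. This is also the stabilizer of a general point $x\in P$. If $\cW_P\ne1$, then $P$ is a coset of a subtorus, and $\cW_P$ has order two and acts on $\Lambda$ by a reflection. There are three cases.
\begin{enumerate}[(i)]
\item Some $c_\alpha$ vanishes on $P$. Then $\theta_\alpha$ is a constant different from $\pm1$ on $P$, and $m$ has a simple pole. The only reflection in $\cW$ with the direction of $P$ is $s_\alpha$, which inverts $\theta_\alpha$. So $\cW_P=1$. The module $I(x)$ is not simple.
\item Some $c_\alpha$ has a pole on $P$. Then $m$ has a double zero, $\cW_P=\{1,s_\alpha\}$, and $I(x)$ is simple.
\item Otherwise $m$ is a unit along $P$, and $I(x)$ is simple if and only if $\cW_P=1$.
\end{enumerate}
Let $\mathrm{pr}\colon X\to X/\cW$ be the quotient map, and $\mathrm{Ram}$ its ramification divisor. The three cases give
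\[
\Div(m)=2\,\mathrm{Ram}-\mathrm{pr}^*D .
\]
In particular $w(m)/m$ is a monomial for $w\in\cW$. By \eqref{eq:limit}, it tends to $1$ along any translate of a generic one-parameter subgroup, so it equals $1$. Thus $\Theta$ descends, and the Riemann--Hurwitz formula gives its divisor.
\end{proof}

Let $V=\Hom(\Lambda,\bQ)$. For $\xi\in V$ and $0\ne f\in\cO(X)$, let $\deg_\xi f$ be the largest value of $\xi$ on the weights occurring in $f$. Then $v_\xi=-\deg_\xi$ defines a valuation on $\bC(X)$, which we call a \emph{monomial valuation}. We now show that $\Theta$ detects these valuations.

A \emph{divisorial valuation} on a complex function field is one of the form $v=c\ord_P$, where $c\in\bQ_{>0}$ and $P$ is a prime divisor on a smooth model. The $v_\xi$ with $\xi\neq0$ are divisorial. For a rational $k$-canonical form $\Psi$, put $A_v(\Psi)=c\,(k+\ord_P\Psi)$. By the Riemann--Hurwitz formula, this number is unchanged if we extend $v$ and $\Psi$ to a finite extension field. A logarithmic form has at most a simple pole along $P$, so
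\begin{equation}
\label{eq:log}
A_v(d\log f_1\wedge\dots\wedge d\log f_d)\ge0 .
\end{equation}
If $v(f_2)=\dots=v(f_d)=0$, then taking the residue along $P$ shows that equality holds exactly when $v(f_1)\neq0$ and $f_2,\dots,f_d$ have algebraically independent restrictions to $P$.

\begin{lemma}
\label{lem:valuations}
Every divisorial valuation $v$ on $\bC(X)$ satisfies $A_v(\Theta)\ge0$, with equality if and only if $v$ is monomial.
\end{lemma}

\begin{proof}
Choose the $\theta_i$ with $v(\theta_i)=0$ for $i\ge2$. The remarks above show that $A_v(\omega)\ge0$, with equality if and only if $v$ is monomial. By \eqref{eq:limit}, $v(m)=0$ for monomial $v$. Since $A_v(\Theta)=v(m)+2A_v(\omega)$, it suffices to prove that $-v(m)\le A_v(\omega)$.

For $r>0$, the set $M_r=\{\theta\in M\mid v(\theta-1)\ge r\}$ is a subgroup of $M$ that meets $\bC^\times$ trivially. Its image in $\Lambda$ is saturated. Indeed, if $\theta^k\in M_r$, then factoring $\theta^k-1$ shows that $\zeta\theta\in M_r$ for a root of unity $\zeta$. So the equations $\theta=1$, for $\theta\in M_r$, define a coset $L_r$ of a subtorus of codimension $\rk M_r$. A monomial equals $1$ on $L_r$ if and only if it lies in $M_r$.

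For a coset $L$ of a subtorus, put
\[
i(L)=\#\{\alpha\in R\mid c_\alpha\text{ vanishes on }L\}-\#\{\alpha\in R\mid c_\alpha^{-1}\text{ vanishes on }L\}.
\]
Opdam has proved that $i(L)\le\codim L$ for all positive real parameters (apply \cite[Theorem~6.1]{Opdam} to the roots that are constant on $L$). By \eqref{eq:limit}, we have $c_\alpha c_{-\alpha}=g(\theta_\alpha)$ for a one-variable rational function $g$ with no zero or pole at $0$ or $\infty$. Hence
\[
v(c_\alpha c_{-\alpha})=\sum_{z\in\bC^\times}\ord_z(g)\max\bigl(0,v(z^{-1}\theta_\alpha-1)\bigr).
\]
Summing over the positive roots, we find that
\[
-v(m)=\int_0^\infty i(L_r)\,dr\le\int_0^\infty\rk M_r\,dr .
\]

Now choose the $\theta_i$ so that each $M_r$ is generated by the $\theta_i$ that it contains. Put $r_i=\max(0,v(\theta_i-1))$, so that the last integral is $\sum r_i$. Whenever $r_i>0$, write $d\log\theta_i=\theta_i^{-1}(\theta_i-1)\,d\log(\theta_i-1)$. Then \eqref{eq:log} gives $A_v(\omega)\ge\sum r_i$.
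\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $\cH$ and $\cH'$ be modeled on $(X,\cW)$ and $(X',\cW')$. If they are Morita equivalent, then some isomorphism $X\to X'$ carries $\cW$ onto $\cW'$.
\end{proposition}

\begin{proof}
We use primes for the objects attached to $\cH'$. Identify the centers, so that $X/\cW=X'/\cW'$ and $D=D'$. We may assume that $d>0$. Embed $\bC(X)$ and $\bC(X')$ in an algebraic closure of $\cK$.

\emph{Step 1: the monomial valuations agree on $\cK$.}
By Lemma~\ref{lem:divisor}, $\Theta'=f\Theta$ for a unit $f$ on $X/\cW$. In particular, $f$ is a monomial on $X$. Lemma~\ref{lem:valuations}, applied to both algebras, gives $v_\xi(f)\ge0$ for all $\xi\in V$. So $f$ is constant. By the same lemma, the monomial valuations of $X$ and of $X'$ have the same restrictions to $\cK$. All extensions of these restrictions to $\bC(X)$ or $\bC(X')$ are monomial.

\emph{Step 2: a common intermediate cover.}
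Let $\cW_1$ be the normal subgroup of $\cW$ generated by the groups $\cW_P$. Then $\cK_1=\bC(X)^{\cW_1}$ is the largest subextension of $\bC(X)/\cK$ that is unramified at all prime divisors of $X/\cW$. We claim that $\cK_1=\cK_1'$.

The normalization of $X$ in $\bC(X)\cK_1'$ is unramified in codimension one. By purity of the branch locus it is \'etale over $X$, so it is an isogeny of tori. Choose $\xi'\in V'\smallsetminus\{0\}$ with trivial stabilizer in $\cW'$. The restriction of $v_{\xi'}$ to $\cK$ splits completely in $\bC(X')$, and hence in $\cK_1'$. By Step~1 it extends to a monomial valuation $v_\xi$ of $\bC(X)$, which therefore splits completely in $\bC(X)\cK_1'$. However, $v_\xi$ has a monomial extension to the isogenous torus, and this extension is fixed by all deck transformations. So the isogeny has degree one. Thus $\cK_1'\subset\cK_1$, and the claim follows by symmetry.

Taking integral closures and Galois groups, we may now write
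\[
\cB=\cO(X)^{\cW_1}=\cO(X')^{\cW_1'},
\qquad
\Gamma=\cW/\cW_1=\cW'/\cW_1'.
\]

\emph{Step 3: a $\Gamma$-equivariant isomorphism $X\simeq X'$.}
The group $\cW_1$ acts on $V$ as a finite reflection group. Each of its reflections is conjugate to one of the given generators, and so has a fixed point in $X$. Choose a closed chamber $C\subset V$, and identify $\Gamma$ with the stabilizer of $C$ in $\cW$. Let $\Lambda^+$ be the corresponding set of dominant weights, and $M^+$ its preimage in $M$. Make the same choices for $X'$. By Step~1, there is a unique bijection $\phi\colon C\to C'$ such that $\deg_\xi=\deg_{\phi(\xi)}$ on $\cB$.

For $\theta\in M^+$, let $[\theta]\in\cB$ be the sum of the distinct monomials in the $\cW_1$-orbit of $\theta$. The stabilizer in $\cW_1$ of the weight of $\theta$ is generated by reflections. These have fixed points, so they fix $\theta$ itself. It follows that every non-zero element of $\cB$ is uniquely a sum $\sum_j[\theta_j]$, where the $\theta_j\in M^+$ have distinct weights. For $\xi\in C$, the degree $\deg_\xi$ of this sum is $\max_j\langle\theta_j,\xi\rangle$.

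Let $\theta'\in M'^+$, and write $[\theta']=\sum_j[\theta_j]$ in this way. The functions
\[
h_j(\xi')=\deg_{\xi'}[\theta_j]=\langle\theta_j,\phi^{-1}(\xi')\rangle
\]
on $C'$ are convex, being maxima of linear functions. Their maximum is the linear function $\langle\theta',\cdot\rangle$. A non-positive convex function that vanishes at an interior point vanishes identically. Hence one of the $h_j$ equals $\langle\theta',\cdot\rangle$, and only one does, because the weights are distinct. Denote the corresponding $\theta_j$ by $\Phi(\theta')$. Then
\[
\langle\Phi(\theta'),\xi\rangle=\langle\theta',\phi(\xi)\rangle\qquad(\xi\in C).
\]
Since $\Lambda'^+$ generates $\Lambda'$, the map $\phi$ is linear. By symmetry, it extends to a linear isomorphism whose transpose maps $\Lambda'^+$ onto $\Lambda^+$.

For every $\xi$ in the interior of $C$, the monomial $\Phi(\theta')$ is the unique term of $[\theta']\in\cO(X)$ of largest degree. It follows that $\Phi$ commutes with $\Gamma$ and with scalars. The element $[\theta_1'][\theta_2']-[\theta_1'\theta_2']$ has smaller degree than $[\theta_1'\theta_2']$ with respect to $\phi(\xi)$, and hence with respect to $\xi$. So $\Phi$ is multiplicative. It therefore extends to a $\Gamma$-equivariant isomorphism $M'\to M$ that is the identity on $\bC^\times$. We use this to identify $X$ with $X'$. Then $C=C'$ and $\Lambda^+=\Lambda'^+$.

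\emph{Step 4: matching the reflections.}
Write the simple reflections of $\cW_1$ on $\Lambda$ as $s_i(\lambda)=\lambda-\langle\lambda,\beta_i^\vee\rangle\beta_i$, where $\beta_i^\vee\in\Lambda^\vee$ is primitive and $\beta_i\ge0$ on $C$. The facets of $C$ determine the $\beta_i$ up to positive scalars. The facets of the cone spanned by $\Lambda^+$ determine the $\beta_j^\vee$. Moreover, $\langle\beta_i,\beta_j^\vee\rangle>0$ only for $i=j$. So the simple reflections $s_i'$ of $\cW_1'$ can be numbered so that $s_i'$ and $s_i$ agree on $\Lambda$.

Since $s_i$ has a fixed point in $X$, it fixes each monomial whose weight it fixes. So there is a unique monomial $\vartheta_i$ of weight $\beta_i$ such that $s_i(\theta)=\theta\,\vartheta_i^{-\langle\theta,\beta_i^\vee\rangle}$ for all $\theta\in M$. In the same way, $s_i'$ gives a monomial $z_i\vartheta_i$ with $z_i\in\bC^\times$. The function $i\mapsto z_i$ is constant on $\Gamma$-orbits, and we choose logarithms with the same property. As the $\beta_i$ are linearly independent, there is a $\Gamma$-invariant $\xi\in V\otimes\bC$ with $\langle\beta_i,\xi\rangle=\log z_i$ for all $i$. The automorphism $\theta\mapsto\exp(\langle\theta,\xi\rangle)\,\theta$ of $M$ commutes with $\Gamma$ and conjugates each $s_i$ to $s_i'$. It therefore conjugates $\cW=\cW_1\rtimes\Gamma$ to $\cW'$.
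\end{proof}

\begin{theorem}
\label{thm:morita}
Let $\Rep^\chi(G(F))$ be a principal-series block of a quasi-split group.
\begin{enumerate}[(a)]
\item Suppose that it is equivalent to a principal-series block $\Rep^{\chi'}(G'(F'))$ of a quasi-split group over a non-archimedean local field $F'$. Then some isomorphism $\tW_\chi\to\tW_{\chi'}$ carries $\mu_\chi$ to $\mu_{\chi'}$.
\item It is equivalent to the category of modules over an untwisted algebra if and only if $\mu_\chi$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:Solleveld}, Proposition~\ref{prop:rigid}, and Lemma~\ref{lem:split}.

If $\cH_\chi$ is Morita equivalent to an untwisted algebra, then $W_\chi$ fixes a point of $X_\chi$ by Lemma~\ref{lem:untwisted} and Proposition~\ref{prop:rigid}. So $\mu_\chi$ is trivial by Proposition~\ref{prop:criterion}.

Conversely, suppose that $W_\chi$ fixes $x\in X_\chi$. For each $\alpha\in R$, either $\theta_\alpha(x)=1$, or $\theta_\alpha(x)=-1$ and $\alpha^\vee\in2\Lambda^\vee$. Take $x$ as the new base point. In the Bernstein relation
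\[
fT_{s_\alpha}-T_{s_\alpha}s_\alpha(f)=\bigl(q_\alpha-1+(a_\alpha^{-1}-b_\alpha^{-1})\theta_{-\alpha}\bigr)\frac{f-s_\alpha(f)}{1-\theta_{-2\alpha}},
\]
changing the sign of $\theta_{-\alpha}$ has the same effect as inverting $q_\alpha^*$. So $\cH^\circ$ is still an affine Hecke algebra with positive parameters, and $\Gamma_\chi$ now acts on it through automorphisms of the based root datum. The Iwahori--Matsumoto presentation exhibits $\cH_\chi$ as an untwisted algebra with $\Omega\ltimes\Waff=\Lambda\rtimes W_\chi$.
\end{proof}

\begin{remark}
At depth zero, part (b) shows in particular that the cocycle on $\Omega$ in \eqref{eq:AFMO} is a coboundary if and only if $\mu_\chi$ is trivial.
\end{remark}

\section{Absolutely simple groups}
\label{sec:simple}

Until Theorem~\ref{thm:simple}, we assume that $G$ is absolutely almost simple and that its splitting field $E$ is a ramified quadratic extension of $F$. By Corollary~\ref{cor:basic}(a), every $o(\chi)$ divides $2$. By Corollary~\ref{cor:basic}(d), a central isogeny of odd degree does not affect whether $G$ has trivial cocycles.

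Let $x\mapsto\bar x$ be the non-trivial automorphism of $E/F$, let $\Nm$ be the norm, and let $E^1$ be its kernel. Let $v$ be the normalized valuation on $E$, and $\pi$ a uniformizer of $E$. The map $\delta(x)=x/\bar x$ identifies $E^\times/F^\times$ with $E^1$, and $\delta(U_E)$ has index two in $E^1$. We put $u=\delta(\pi)$. Consider the condition
\begin{equation}
\label{eq:star}
E\text{ has no uniformizer of trace zero.}
\end{equation}
It is equivalent to $-1\in\delta(U_E)$, and it implies that $p=2$. If it fails, then $E^1=\delta(U_E)\times\{\pm1\}$. If it holds, then the non-trivial character of $E^1/\delta(U_E)$ is trivial on the $2$-torsion of $E^1$, so it is a square. That is, there is a character $\eta_0$ of $E^1$ with
\begin{equation}
\label{eq:eta0}
\eta_0(\delta(x))^2=(-1)^{v(x)}\qquad(x\in E^\times).
\end{equation}

We will use the following device several times. Suppose that $T(F)$ is the kernel of a $W$-invariant homomorphism $\kappa$ from $\sA$ to $F^\times$ or $E^1$, where $\sA$ is the group of points of a larger torus with an action of $W$. Extend $\chi$ to the maximal compact subgroup $\sA_c$. Then $w\in W_\chi$ if and only if
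\begin{equation}
\label{eq:eta}
\chi\circ w=\chi\cdot(\eta_w\circ\kappa)
\end{equation}
for some character $\eta_w$ of $\kappa(\sA_c)$. The map $w\mapsto\eta_w$ is a homomorphism. To prove that $o(\chi)=1$, it suffices to find extensions $\tchi$ and $\teta_w$ for which \eqref{eq:eta} holds on all of $\sA$.

For a character $\psi$ of $U_E$ or $E^\times$, put $\psi^*(x)=\psi(\bar x)^{-1}$.

\begin{lemma}
\label{lem:section}
Let $\widetilde H$ be a finite group of characters of $E^1$ on which restriction to $\delta(U_E)$ is injective. One can choose, for each character $\psi$ of $U_E$, an extension $\widetilde\psi$ to $E^\times$, so that $\psi\mapsto\widetilde\psi$ commutes with $*$ and with multiplication by $\eta\circ\delta$ for all $\eta\in\widetilde H$.
\end{lemma}

\begin{proof}
These operations define an action of $\widetilde H\times\bZ/2\bZ$. It suffices to show that the stabilizer of each $\psi$ fixes an extension of $\psi$. The stabilizer meets $\widetilde H$ trivially, so it has order at most two. A non-trivial element of it acts on the set of extensions, which is a copy of $\bC^\times$, by a map $z\mapsto a/z$. Such a map has a fixed point.
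\end{proof}

\begin{proposition}
\label{prop:A}
Let $G$ have type ${}^2A_{N-1}$, and let $r$ be the order of its center. Then $G$ has a non-trivial cocycle if and only if \eqref{eq:star} holds and $4\mid r$.
\end{proposition}

\begin{proof}
If $N=2n+1$, we may assume that $G=\SU_N$. Then $T(F)=(E^\times)^n$, and $W$ is generated by permutations and the maps $t_i\mapsto\bar t_i^{\,-1}$. Lemma~\ref{lem:section}, with $\widetilde H=1$, provides invariant extensions.

Let $N=2n$. After an isogeny of odd degree, we are in one of two cases: (I) $r$ is a power of $2$ dividing $n$, or (II) $G=\SU_{2n}$. In case (I), we have $G=\tG/Z$, where
\[
\tG=\{(g,y)\in\mathrm{GU}_{2n}\times\mathrm U_1\mid\det g=\nu(g)^ny^r\}.
\]
Here $\nu$ is the similitude character, and $Z=\Res_{E/F}\GL_1$ is embedded by $x\mapsto(x,\delta(x)^{n/r})$. The group $\tT(F)$ is the kernel of
\[
\kappa\colon\sA=(E^\times)^n\times F^\times\times E^1\to E^1,
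\qquad
\kappa(t,\nu,y)=\delta(t_1\cdots t_n)\,y^{-r}.
\]
An element $w\in W$ is given by a permutation $\tau$ and a subset $J$ of $\{1,\dots,n\}$. It fixes $\nu$ and $y$, and replaces $t_i$ by $t_{\tau(i)}$ for $i\notin J$ and by $\nu/\bar t_{\tau(i)}$ for $i\in J$. Every element of $T_c$ has a lift with $\nu\in U_F$. For such a lift the $t_i$ are units, since the root values $\Nm(t_i)/\nu$ are. So $\tT_c\to T_c$ is onto. In case (II), we put $\tG=G$ and use the same formulas with $\nu=y=1$.

Suppose that \eqref{eq:star} holds and $4\mid r$. Then $n$ is even. Define a character of $\tT(F)$ by $\tchi=\eta_0(\delta(t_1t_3\cdots t_{n-1}))$. In case (I) we have $4\mid n$, so $\tchi$ is trivial on the compact part of $Z(F)$. Thus its restriction to $\tT_c$ descends to a character $\chi$ of $T_c$. Let $w=(1\,2)(3\,4)\cdots(n-1\;n)$. By \eqref{eq:eta0},
\[
(\tchi\circ w)/\tchi=\eta_0(y^r)\,(-1)^{v(t_1t_3\cdots t_{n-1})}=(-1)^{v(t_1t_3\cdots t_{n-1})} .
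\]
So $w\in W_\chi$. Take $t=(\pi,\bar\pi,1,\dots,1)$, with $\nu=y=1$. Then $w(t)t^{-1}$ lies in $\tT_c$, and $\tchi$ takes the value $-1$ on it. Hence $o(\chi)=2$.

Now suppose that \eqref{eq:star} fails or $4\nmid r$. By Corollary~\ref{cor:basic}(e), it suffices to show that $\tG$ has trivial cocycles. Let $\chi$ be a character of $\tT_c$, extended to $\sA_c$, and let $\chi_1,\dots,\chi_n$ be its first $n$ components. Equation~\eqref{eq:eta} says that
\begin{equation}
\label{eq:unitary}
\chi_{\tau(i)}\cdot(\eta_w\circ\delta)=
\begin{cases}\chi_i&(i\notin J),\\ \chi_i^*&(i\in J),\end{cases}
\end{equation}
and in case (I) also that $\eta_w(y^r)=1$ for all $y\in E^1$ and $\prod_{i\in J}\chi_i|_{U_F}=1$. If $r=1$, then the group $H=\{\eta_w\mid w\in W_\chi\}$ is trivial, and we put $\widetilde H=1$. Otherwise $\kappa(\sA_c)=\delta(U_E)$, and we claim that $H$ lifts isomorphically to a group $\widetilde H$ of characters of $E^1$.

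If \eqref{eq:star} fails, we extend each $\eta_w$ trivially on $-1$. If we are in case (I) with $r=2$, then $H$ consists of characters of $\delta(U_E)/(E^1)^2$, and we extend a basis of $H$ to $E^1/(E^1)^2$. There remains case (II) with $n$ odd. The odd part of $H$ lifts, so consider its $2$-part $H_2$. By \eqref{eq:unitary}, $H_2$ preserves the multiset of the $n$ pairs $\{\chi_i,\chi_i^*\}$. As $n$ is odd, it fixes one of these pairs. So $H_2$ is either trivial or generated by an element $\eta$ of order two with $\eta\circ\delta=\chi_i^*/\chi_i=\chi_i^{-1}\circ\Nm$. In the latter case, restricting to $U_F$ shows that $\chi_i|_{U_F}$ is quadratic. Extend it to a quadratic character of $F^\times$ and compose with $\Nm$. This gives a quadratic character of $E^\times/F^\times\simeq E^1$ extending $\eta$, and proves the claim.

Let $\teta_w\in\widetilde H$ be the lift of $\eta_w$. Extend the $\chi_i$ using Lemma~\ref{lem:section}, and extend the component on $U_F$ arbitrarily. Then \eqref{eq:unitary} holds for the extensions, which finishes case (II). In case (I), it remains to show that the unramified character $\psi=\prod_{i\in J}\tchi_i|_{F^\times}$ is trivial. Multiplying the extended equations \eqref{eq:unitary} over all $i$ gives $\teta_w^{\,n}\circ\delta=\psi^{-1}\circ\Nm$. So $\teta_w^{\,n}\in\widetilde H$ is trivial on $\delta(U_E)$, and is therefore trivial. Hence $\psi(\Nm\pi)=1$, and $\psi=1$.
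\end{proof}

\begin{proposition}
\label{prop:D}
Let $G$ have type ${}^2D_{m+1}$ with $m\ge3$. Then $G$ has a non-trivial cocycle if and only if \eqref{eq:star} holds and $G$ is simply connected.
\end{proposition}

\begin{proof}
The group $G$ is $\mathrm{SO}$, $\mathrm{GSO}/\GL_1$, or $\mathrm{Spin}$. Consider the lattice with basis $e_1,\dots,e_m,f,\bar f$, on which the Galois group acts by exchanging $f$ and $\bar f$. It is the character lattice of $\mathrm{GSO}$ and the cocharacter lattice of $\mathrm{GSpin}$. The group $W$ is generated by the permutations of the $e_i$ and by sign changes $s_i$, where $s_i$ exchanges $f$ and $\bar f$ and sends $e_i$ to $f+\bar f-e_i$. So both tori have $\sA=(F^\times)^m\times E^\times$ as their group of points, and $s_i$ changes the coordinates $(t_i,x)$ of $(t_1,\dots,t_m,x)$ to
\[
(\Nm(x)/t_i,\;\bar x)\quad\text{for }\mathrm{GSO},
\qquad
(t_i^{-1},\;t_i\bar x)\quad\text{for }\mathrm{GSpin}.
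\]
We call $w\in W$ even or odd according to its number of sign changes. Given a uniformizer $\varpi$ of $F$, let $a_i\in\sA$ have $\varpi$ in position $i$ and $1$ elsewhere, and let $b=(1,\dots,1,\pi)$. These elements give a basis of $\sA/\sA_c$.

The torus of $\mathrm{SO}\subset\mathrm{GSO}$ is given by $\Nm(x)=1$. The $a_i$ generate a $W$-stable complement to $T_c$ in it, so $\mathrm{SO}$ has trivial cocycles.

For $\mathrm{GSO}$, take $\varpi=\Nm\pi$ and $h=(1,\dots,1,u)$. The group $W$ permutes the $a_i^{\pm1}$. For even $w$, the element $w(b)b^{-1}$ is a product of an even number of the $a_i$. For odd $w$, it is $h^{-1}$ times a product of an odd number of them. If $W_\chi$ has no odd element, put $\tchi(a_i)=\tchi(b)=1$. Otherwise $\chi(h)=\pm1$, because odd elements invert $h$, and we put $\tchi(a_i)=\chi(h)$ and $\tchi(b)=1$. In both cases $\tchi$ is $W_\chi$-invariant. By Corollary~\ref{cor:basic}(e), the adjoint group has trivial cocycles.

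For $\mathrm{Spin}\subset\mathrm{GSpin}$, the group $T(F)$ is the kernel of $\kappa(t,x)=t_1\cdots t_m\Nm(x)$. Suppose that \eqref{eq:star} holds, and let $\chi$ be the restriction to $T_c$ of $\tchi(t,x)=\eta_0(\delta(x))$. Then $(\tchi\circ s_1)/\tchi=(-1)^{v(x)}$, so $s_1\in W_\chi$. For $g=(1,\Nm(\pi)^{-1},1,\dots,1,\pi)\in T(F)$, the element $s_1(g)g^{-1}$ lies in $T_c$, and $\chi$ takes the value $-1$ on it. So $o(\chi)=2$.

Suppose that \eqref{eq:star} fails. Take $\pi$ of trace zero and $\varpi=(-1)^m\Nm\pi$. The $a_i$ and $(1,\dots,1,\varpi)$ generate a $W$-stable subgroup of $\sA$ that meets $\sA_c$ trivially. Choose $\tchi$ trivial on this subgroup, and put $\teta_w(\varpi)=1$. Then \eqref{eq:eta} holds at each $a_i$. The element $h'=(-1,\dots,-1,1)$ of $\sA_c$ satisfies
\[
w(b)b^{-1}=w(h')h'^{-1}\quad(w\in W),
\qquad
\kappa(b)=\varpi\,\kappa(h').
\]
So \eqref{eq:eta} holds at $b$ because it holds at $h'$.
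\end{proof}

\begin{proposition}
\label{prop:E}
If $G$ has type ${}^2E_6$, then $G$ has trivial cocycles.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected. Use coordinates $(y_1,\dots,y_5;k)$ on $X^*(T)\otimes\bQ$ adapted to a subsystem of type $D_5$. The weights of a $27$-dimensional representation, which generate $X^*(T)$, are then $(0;4)$, the $(\pm e_i;-2)$, and the $(\pm\frac12,\dots,\pm\frac12;1)$ with an even number of minus signs. The involution that negates $y_5$ and $k$ preserves the roots and negates none of them. It is therefore the diagram automorphism for some base, and we take it as the Galois action.

The group $W$ has type $F_4$. It contains with index three the group $W_1$ generated by the permutations of $y_1,\dots,y_4$ and the elements $s_i$, for $i\le4$, that negate $y_i$ and $y_5$. After conjugating $\chi$, we may assume that $P=W_\chi\cap W_1$ has odd index in $W_\chi$. By Corollary~\ref{cor:basic}(a) and (b), it suffices to find a $P$-invariant extension of $\chi$.

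Let $t_i$ be the character $(e_i;-2)$ for $i\le4$, and let $x$ be the character $(\frac12,\dots,\frac12;1)$. These characters and their conjugates generate $X^*(T)$, subject only to $t_i/\bar t_i=t_j/\bar t_j$ and $x\bar x=t_1t_2\bar t_3\bar t_4$. So $T(F)$ is the kernel of
\[
\kappa\colon\sA=\{(t_1,\dots,t_4,x)\in(E^\times)^5\mid t_i/t_j\in F^\times\}\to F^\times,
\qquad
\kappa=\frac{\Nm(x)}{t_1t_2\bar t_3\bar t_4}.
\]
Permutations permute the $t_i$ and fix $x$, while $s_i$ changes $(t_i,x)$ to $(\bar t_i^{\,-1},\bar x/t_i)$. These formulas define an action of $W_1$ on $\sA$ that preserves $\kappa$. We again speak of even and odd elements.

Let $\varpi=\Nm\pi$ and $L=(\varpi^{\bZ})^5\subset\sA$. The group $L$ is $W_1$-stable, and $\sA$ is generated by $\sA_c$, $L$, and the elements $b=(1,1,1,1,\pi)$ and $g=(\pi,\pi,\pi,\pi,1)$. Modulo $L$, even elements fix $b$ and $g$, and odd elements send them to $b^{-1}$ and $gb^{-1}$. Also $\kappa$ maps $L$, $b$, and $g$ into $\varpi^\bZ$. Choose $\tchi$ trivial on $L$, and put $\teta_w(\varpi)=1$. Then \eqref{eq:eta} holds on $\sA$ for all even $w\in P$. It holds for odd $w\in P$ provided that $\tchi(b)=1$.

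Suppose that $P$ contains an odd element $w$. For $h=(u,u,u,u,1)\in T_c$, we have $h\,w(h)^{-1}=(1,1,1,1,u)$, which is congruent to $b^2$ modulo $L$. Hence $\tchi(b)^2=1$. After multiplying $\tchi$ by $(-1)^{v(x)}$ if necessary, we have $\tchi(b)=1$.
\end{proof}

\begin{theorem}
\label{thm:simple}
Let $G$ be any quasi-split, absolutely almost simple $F$-group, and let $E$ be its splitting field. There is a character $\chi$ with $\mu_\chi$ non-trivial if and only if both of the following hold.
\begin{enumerate}[(i)]
\item $E/F$ is a ramified quadratic extension with no uniformizer of trace zero.
\item The order of the center of $G$ is divisible by $4$.
\end{enumerate}
In that case $p=2$, and every such $\chi$ has positive depth and satisfies $o(\chi)=2$.
\end{theorem}

\begin{proof}
If $E/F$ is unramified, then $G$ has trivial cocycles by Corollary~\ref{cor:basic}(a). If $E/F$ is ramified quadratic, apply Propositions~\ref{prop:A}, \ref{prop:D}, and~\ref{prop:E}.

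Otherwise $G$ has type ${}^3D_4$ or ${}^6D_4$. It is simply connected or adjoint, so $T\simeq\GL_1\times\Res_{L/F}\GL_1$ for a cubic extension $L/F$. By Corollary~\ref{cor:basic}(a), $o(\chi)$ divides $3$. The group $W$ has type $G_2$. So a Sylow $3$-subgroup of $W_\chi$ is either trivial or generated by an element with no eigenvalue $1$ on $\Lambda$. In both cases it fixes a point of $X_\chi$, and Corollary~\ref{cor:basic}(b) gives $o(\chi)=1$.

The last assertion follows from Corollary~\ref{cor:basic}(a) and (c).
\end{proof}

\section{The order of the cocycle}

We return to an arbitrary quasi-split group $G$.

\begin{theorem}
\label{thm:bound}
The order of $\mu_\chi$ divides $\gcd(e(G),z(G))$. If $\chi$ has depth zero, then this order is prime to $p$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:basic}(a) and (c), it remains to show that $o(\chi)$ divides $z(G)$. The adjoint group $G_{\mathrm{ad}}$ is a product of Weil restrictions of absolutely simple adjoint groups. Weil restriction changes neither $T(F)$ nor the action of $W$. So $G'=G_{\mathrm{ad}}\times G/G_{\mathrm{der}}$ has trivial cocycles by Theorem~\ref{thm:simple}. The kernel of the isogeny $T\to T'$ is the center of $G_{\mathrm{der}}$. Hence the $z(G)$-th power map of $T$ factors through this isogeny, and Corollary~\ref{cor:basic}(d) applies.
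\end{proof}

\begin{theorem}
\label{thm:examples}
For every $F$ and every $n\ge2$, there are a semisimple quasi-split $F$-group $G$ with $e(G)=z(G)=n$ and a character $\chi$ with the following properties.
\begin{enumerate}[(a)]
\item The class $\mu_\chi$ has order $n$.
\item The group $W_\chi$ is cyclic of order $n$ and acts freely on $X_\chi$.
\item We have $\cH_\chi\simeq\bC[\tW_\chi,\mu_\chi]$.
\item If $p\nmid n$, then $\chi$ has depth zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n'$ be the prime-to-$p$ part of $n$. Choose an unramified extension $F'/F$, with residue field $\ff'$, such that $|\ff'^\times|$ is divisible by $n'$ and exceeds $n^2$. Since $U_F$ has $\bZ_p$ as a quotient, it has a character of order $n/n'$. Pull this back to $U_{F'}$ by the norm, and multiply by a character of $\ff'^\times$ of order $n'$. We obtain a character $\eta$ of $U_{F'}$ of order $n$ that generates a $\Gal(F'/F)$-stable group.

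Let $\zeta\in\bC^\times$ have order $n$. Extend $\eta$ to characters $\eta_1$ and $\eta_2$ of $F'^\times$ that take the values $1$ and $\zeta$ on a fixed uniformizer. By local class field theory, $\ker\eta_i$ is the image of the norm $\Nm_i$ of a totally ramified cyclic extension $E_i/F'$ of degree $n$. Let $\tG$ be the kernel of the character
\[
\kappa(g_0,g_1,g_2)=\det(g_0)\,\Nm_1(\det g_1)\,\Nm_2(\det g_2)
\]
of $\GL_n\times\Res_{E_1/F'}\GL_n\times\Res_{E_2/F'}\GL_n$. The triples of scalar matrices
\[
\bigl(\Nm_1(x_1)^{-1}\Nm_2(x_2)^{-1},\,x_1,\,x_2\bigr)
\]
form a central induced torus $Z$, and $\tG/Z$ is semisimple with center $\bmu_n$. Put $G=\Res_{F'/F}(\tG/Z)$, so that $z(G)=n$. The splitting field of $G$ is the Galois closure of $E_1E_2$ over $F$. It is abelian over $F'$, with inertia group dual to $\langle\eta\rangle$. So $e(G)=n$.

We write elements of the diagonal torus $\tT(F')$ as $(t,t',t'')$, with entries indexed by $\bZ/n\bZ$. In a lift of an element of $T_c$, the entries of each block have a common valuation. Using $Z$, we can make those of $t'$ and $t''$ units, and then those of $t$ are units too. So $\tT_c\to T_c$ is onto.

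Let $\psi$ be the character of $(\ff'^\times)^n$ whose components are the powers of a faithful character with exponents $1,2,\dots,n-1,-n(n-1)/2$. These components are distinct, and their product is trivial. Define
\[
\chi(t,t',t'')=\psi(t')\,\psi(t'')\prod_{j\in\bZ/n\bZ}\eta(t_j)^j
\]
on $\tT_c$. Since $\eta\circ\Nm_i$ is trivial on $U_{E_i}$, this character descends to $T_c$. If $p\nmid n$, then its order is prime to $p$, which proves (d).

We compute $W_\chi$ from \eqref{eq:eta}. The first block shows that $\eta_w\in\langle\eta\rangle$ and that $w$ acts on $t$ by a cyclic shift. Then $\eta_w\circ\Nm_i$ is trivial on $U_{E_i}$, so $w$ acts trivially on $t'$ and $t''$. Conversely, all cyclic shifts of $t$ fix $\chi$. Thus $W_\chi$ is generated by the shift $w$ with $w(t)_j=t_{j-1}$.

Let $\pi_i$ be a uniformizer of $E_i$, and put $u_0=\Nm_2(\pi_2)/\Nm_1(\pi_1)\in U_{F'}$. Then $\eta(u_0)=(\eta_1/\eta_2)(\Nm_2\pi_2)=\zeta^{-1}$. Consider
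\[
g=\bigl((u_0,1,\dots,1),\,(\pi_1,1,\dots,1),\,(\pi_2^{-1},1,\dots,1)\bigr)\in\tT(F').
\]
We have $w^k(g)g^{-1}\in\tT_c$ and $\chi(w^k(g)g^{-1})=\zeta^{-k}$. So $w^k$ fixes no point of $X_\chi$ unless $n\mid k$, which proves (b). Proposition~\ref{prop:criterion} and Theorem~\ref{thm:bound} give (a).

Finally, the group $\cW^\circ$ in \eqref{eq:Solleveld} fixes a point, so it is trivial. Hence $\cH_\chi=\cO(X_\chi)\rtimes W_\chi$, and (c) follows from Lemma~\ref{lem:split}.
\end{proof}

By Theorem~\ref{thm:simple}, an absolutely almost simple group has no non-trivial cocycle at depth zero. The word ``absolutely'' cannot be omitted.

\begin{proposition}
\label{prop:Fsimple}
Let $n\ge2$ be prime to $p$. There is a tamely ramified extension $E/F$ such that the almost $F$-simple group $G=\Res_{E/F}(\SL_{n^2})/\bmu_{n^2}$ has a depth-zero character $\chi$ with $o(\chi)=n$.
\end{proposition}

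\begin{proof}
Let $q_F$ be the order of the residue field of $F$, and $\varpi$ a uniformizer of $F$. Choose $f$ such that $n(q_F-1)$ divides $q_F^f-1$, and let $\zeta$ be a root of unity of order $q_F^f-1$ in a separable closure of $F$. Let $E=F(\zeta,\pi)$, where $\pi^n=\zeta\varpi$. Then $e(G)=n$. The quotient of $E^\times$ by $F^\times$ and the principal units is generated by $\pi$ and has order $n(q_F^f-1)/(q_F-1)$. So it has a character $\eta$ of order $n^2$. The character $\eta^n$ is trivial on $\zeta$, so it is unramified, of order $n$.

The group $T(F)$ consists of the arrays $(t_{jk})_{0\le j,k<n}$ of elements of $E^\times$ with product in $F^\times$, taken modulo the diagonal $F^\times$. Put $\tchi(t)=\prod_{j,k}\eta(t_{jk})^j$. Its restriction $\chi$ to $T_c$ has depth zero. Define $w\in W$ by $w(t)_{jk}=t_{j-1,k}$, with $j$ read modulo $n$. Since $\eta$ is trivial on $F^\times$,
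\[
\tchi(w(t)t^{-1})=\prod_{k}\eta^{-n}(t_{n-1,k}).
\]
This is trivial for $t\in T_c$, because all entries of such a $t$ have the same valuation. So $w\in W_\chi$.

Now take $t_{00}=\zeta^{-1}\pi$, take $t_{j0}=\pi$ for $j>0$, and let all other entries be $1$. Then $w(t)t^{-1}\in T_c$, and $\chi(w(t)t^{-1})=\eta^{-n}(\pi)$ has order $n$. Hence $o(\chi)=n$ by Proposition~\ref{prop:criterion} and Theorem~\ref{thm:bound}.
\end{proof}

\section{Comparison with earlier results}
\label{sec:comparison}

First, consider the block of \cite{AFO}, that is, the case of that paper in which the compact group is the full stabilizer of a point. The group there has $e(G)=4$ and $z(G)=2$, so Theorem~\ref{thm:bound} explains why the cocycle has order two. The commutator computed there is an element of the group $T_c\cap[W_\chi,T(F)]$ of Proposition~\ref{prop:criterion}, and all of our proofs of non-triviality use commutators of the same kind. The use of the norm groups of two ramified extensions in Theorem~\ref{thm:examples} comes from Kutzko's example. Theorem~\ref{thm:morita} adds that no untwisted algebra at all describes the block of \cite{AFO}.

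Second, Solleveld \cite{Solleveld} obtains \eqref{eq:Solleveld} by normalizing intertwining operators with a Whittaker datum, and Lemma~\ref{lem:split} is an elementary counterpart of that step. He notes that $\Gamma_\chi$ need not fix the base point when $G$ is ramified, and it is observed in \cite[\S4]{AFO} that the cocycle of the example is encoded in this action. Proposition~\ref{prop:criterion} makes that observation precise in general.

Third, Goldberg and Roche \cite[\S11.8]{GR} showed that in Kutzko's example the twist cannot be moved onto the finite group $\Gamma_\chi$. Proposition~\ref{prop:rigid} gives such a statement for all principal-series blocks, and up to Morita equivalence. Indeed, let $\Gamma$ be a finite group of parameter-preserving automorphisms of the based root datum of an algebra $\cH^\circ$ as in (M1), and let $\natural$ be any $2$-cocycle on $\Gamma$. Then $\cH^\circ\rtimes\bC[\Gamma,\natural]$ is modeled on a pair with a fixed point. So it cannot describe a block with $\mu_\chi$ non-trivial.

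Fourth, Aubert and Plymen \cite{AP} showed that the unitary principal series in the block of \cite{AFO} form a Klein bottle. They asked whether non-trivial cocycles are accompanied by non-orientable components in other examples. In Theorem~\ref{thm:examples}, the quotient by $W_\chi$ of the set of unitary points of $X_\chi$ is a compact flat manifold of dimension $3(n-1)$ with holonomy $\bZ/n\bZ$. A generator of $W_\chi$ has determinant $(-1)^{n-1}$. So this manifold is non-orientable for every even $n$. For odd $n$ it is orientable, although the cocycle is non-trivial.

Finally, the center has been used before to tell affine Hecke algebras apart; see \cite[\S9]{ABPS} for type $\widetilde A_2$. Two ideas in \S\ref{sec:morita} are borrowed from algebraic geometry. Attaching a log pair to an order is familiar from the work of Chan and Ingalls \cite{CI}. The set of valuations singled out in Lemma~\ref{lem:valuations} is an analogue of the skeleton of a pluricanonical form studied by Kontsevich and Soibelman \cite{KS} and by Musta\c{t}\u{a} and Nicaise \cite{MN}.

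\end{document}
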